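\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\In}{In}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\mathrm{T}}

\begin{document}

\title{Twisted tensor products of separable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

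\begin{abstract}
We parametrize the twisting maps between any two separable algebras over a field, and we determine the resulting algebras when the field has at least three elements. For products of matrix algebras the answer is a condition on the Cartan matrix, and the description of the twisting maps extends to all commutative rings. We then prove that the scheme of twisting maps of $K^m$ with $K^n$ has only binomial singularities, and that for fixed $n$ all of these occur if and only if $n\ge 7$. If $K^m$ is replaced by a product of matrix algebras, every singularity of finite type over $\Z$ occurs already for $n=2$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $A$ and $C$ be unital algebras over a field $K$. A twisted tensor product of $A$ with $C$ is an algebra that contains $A$ and $C$ in such a way that multiplication identifies it with $A\ot C$. It is determined by its twisting map $\chi\colon C\ot A\to A\ot C$, and it is denoted by $A\ot_\chi C$. The notion goes back to Majid \cite{Ma} and Tambara \cite{Ta}; see also \cite{CSV}. Two basic problems, stated in \cite{JLNS}, are to describe the variety of twisting maps and to identify the algebras attached to its points.

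Cibils \cite{C2} treated $K^2$ with $K^m$; see also \cite{LN}, and \cite{CLN} for other two-dimensional factors. Jara, L\'opez Pe\~na, Navarro and \c{S}tefan \cite{JLNS} classified the twisting maps of reduced rank one between $K^n$ and $K^m$. The work closest to ours is that of Arce, Guccione, Guccione and Valqui \cite{AGGV}. They constructed three families of twisting maps of $K^m$ with $K^n$ and obtained all twisting maps for $n=m=3$.

Here we consider all pairs of separable algebras, which need be neither commutative nor split. Let $R$ be a finite-dimensional algebra with radical $J$, and suppose that $|K|\ge3$. Theorem~\ref{separable} says that $R$ is a twisted tensor product of $A$ with $C$ if and only if there are algebra maps from $A$ and $C$ to $R/J$ for which
\[
\bigoplus_{i\ge0}J^i/J^{i+1}\cong A\ot C\quad\text{as $A$-$C$-bimodules.}
\]
All the corresponding twisting maps are given by one formula. When $A=\prod_jM_{p_j}(K)$ and $C=\prod_iM_{q_i}(K)$, the condition is that the equations
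\[
X^{\T}p=Y^{\T}q=d,\qquad XHY^{\T}=pq^{\T}
\]
have a solution in nonnegative integer matrices $X$ and $Y$. Here $H$ is the Cartan matrix of $R$, and $d$ lists the multiplicities of the indecomposable projectives in $R$. For such $A$ and $C$ we also describe the twisting maps over any commutative ring.

This allows us to determine the singularities, up to smooth factors, of the schemes of twisting maps.
\begin{enumerate}
\item For $A=K^n$ and $C=K^m$ all singularities are binomial. If $n$ is fixed and $m$ varies, every binomial singularity occurs if and only if $n\ge7$. This holds over every algebraically closed field (Theorem~\ref{seven}).
\item If $A\ne K$ is a fixed product of matrix algebras and $C$ varies among such products, every singularity of finite type over $\Z$ occurs (Theorem~\ref{murphy}).
\end{enumerate}

Two limits should be pointed out. First, the algebras with a given Cartan matrix enter the classification as parameters. This is unavoidable, because every finite-dimensional algebra appears up to Morita equivalence (Example~\ref{every}). Second, over $\mathbb F_2$ our parametrization remains valid, but some parameter sets are empty, and we do not determine which ones.

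We use several ideas from elsewhere. The model for Section~2 is the classical fact that a central simple algebra is a free bimodule over a maximal separable subfield (see \cite{MRSV}). The rank-raising step in Theorem~\ref{unit} is familiar from matrix completion \cite{G}. The structure constants of Subsection~\ref{charts} generalize those of \cite{FSS}. Their interpretation as cocycles appears in \cite{BGRS,IK}, and computing with intervals of posets follows \cite{C1,IZ}. The decomposition of a binomial scheme according to supports is taken from \cite{ES}.

Section~1 collects notation and known results. Section~2 contains the classification over a field, and Section~3 the description over commutative rings. Statements (1) and (2) are proved in Sections~4 and~5.

\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item[-] $K$ is a field and $k$ is a commutative ring. Algebras and algebra maps are unital.
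\item[-] $[n]\coloneqq\{1,\dots,n\}$. Vectors are columns, and $X^{\T}$ is the transpose of $X$.
\item[-] If $\gamma\colon C\to R$ is an algebra map and $u\in R^\times$, then ${}^u\gamma(c)\coloneqq u\gamma(c)u^{-1}$. We call $\gamma$ and ${}^u\gamma$ \emph{conjugate}.
\end{itemize}

\subsection{Twisting maps}
A \emph{factorization} is an algebra $R$ with algebra maps $\alpha\colon A\to R$ and $\gamma\colon C\to R$ such that $a\ot c\mapsto\alpha(a)\gamma(c)$ is a bijection $A\ot C\to R$. Its twisting map sends $c\ot a$ to the preimage of $\gamma(c)\alpha(a)$. Two factorizations have the same twisting map if and only if there is an isomorphism between them commuting with $\alpha$ and $\gamma$. Such an isomorphism is unique.

Twisting maps are characterized by polynomial identities \cite{CSV}. So, if $A$ and $C$ are rings that are free of finite rank over $\Z$, there is an affine scheme $\cT(A,C)$ of finite type over $\Z$ whose $k$-points are the twisting maps of $C\ot k$ with $A\ot k$. We set $\cT_{n,m}\coloneqq\cT(\Z^n,\Z^m)$.

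\subsection{Separable algebras}
We need the following form of the Wedderburn--Malcev theorem. It expresses the vanishing of Hochschild cohomology in degrees $1$ and $2$ \cite[Chapter~11]{P}.

\begin{lemma}\label{WM}
Let $A$ be a separable algebra over a field $k$, or a finite product of matrix algebras over a commutative ring $k$. Let $I$ be a nilpotent ideal of a $k$-algebra $R$. Every algebra map $A\to R/I$ lifts to $R$, and any two lifts are conjugate by an element of $1+I$.
\end{lemma}

\subsection{Singularities}
Following \cite{V}, two pointed schemes of finite type over $\Z$ have the same \emph{singularity type} if a third pointed scheme maps smoothly to both. Over an algebraically closed field we use the same definition with closed points.

A \emph{binomial scheme} is a subscheme of an affine space over $\Z$ defined by monomials and by differences of two monomials; the monomial $1$ is allowed. A \emph{binomial singularity} is a singularity type that occurs on a binomial scheme, or on its base change to the field under consideration.

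Given finite sets of points and lines and a list of incidences between them, the configurations in $\mathbb P^2_\Z$ that satisfy these incidences form a closed subscheme of a product of projective planes. We call it an \emph{incidence scheme}.

\begin{theorem}[Mn\"ev--Sturmfels; \cite{LV}, {\cite[Theorem~3.1]{V}}]\label{mnev}
Every singularity type of finite type over $\Z$ occurs on an incidence scheme.
\end{theorem}

The schemes in these references are subject to further open conditions and have four points fixed at a projective frame. Their products with $\mathrm{PGL}_3$ are open subschemes of ours.

\section{Twisted tensor products over a field}

In this section $A$ and $C$ are nonzero finite-dimensional $K$-algebras.

\subsection{Frames}

\begin{definition}
Let $\alpha\colon A\to R$ and $\gamma\colon C\to R$ be algebra maps. An element $u\in R$ is \emph{free} if $a\ot c\mapsto\alpha(a)u\gamma(c)$ is a bijection $A\ot C\to R$. The triple $\mathcal R=(R,\alpha,\gamma)$ is a \emph{frame} if it has a free element, that is, if $R\cong A\ot C$ as a bimodule. We write $U(\mathcal R)$ for the set of invertible free elements.
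\end{definition}

If $u\in U(\mathcal R)$, then $(R,\alpha,{}^u\gamma)$ is a factorization. Its twisting map $\chi_u$ satisfies $A\ot_{\chi_u}C\cong R$ and is given by
\begin{equation}\label{formula}
\chi_u(c\ot a)=\sum_\nu a_\nu\ot c_\nu\iff u\gamma(c)u^{-1}\alpha(a)u=\sum_\nu\alpha(a_\nu)u\gamma(c_\nu).
\end{equation}
This construction also makes sense over a commutative ring.

An \emph{isomorphism of frames} $\mathcal R\to\mathcal R'$ is a pair $(\theta,h)$, where $\theta\colon R\to R'$ is an algebra isomorphism, $h\in R'^\times$, $\theta\alpha=\alpha'$ and ${}^h(\theta\gamma)=\gamma'$. It maps $U(\mathcal R)$ to $U(\mathcal R')$ by $u\mapsto\theta(u)h^{-1}$. Conjugating $\alpha$ or $\gamma$ yields an isomorphic frame.

\begin{proposition}\label{frames}
The group $\Aut\mathcal R$ acts freely on $U(\mathcal R)$. The assignment $u\mapsto\chi_u$ is a bijection from $\coprod_{\mathcal R}U(\mathcal R)/\Aut\mathcal R$ to the set of twisting maps of $C$ with $A$, where $\mathcal R$ runs over the isomorphism classes of frames.
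\end{proposition}

\begin{proof}
A factorization is a frame in which $1$ is free, so every twisting map is obtained. We have $\chi_u=\chi_{u'}$ if and only if there is an isomorphism $\theta$, necessarily unique, with $\theta\alpha=\alpha'$ and $\theta\circ{}^u\gamma={}^{u'}\gamma'$. This says that $(\theta,u'^{-1}\theta(u))$ is an isomorphism of frames, and then it is the only one taking $u$ to $u'$.
\end{proof}

\begin{theorem}\label{unit}
If $|K|\ge3$, then $U(\mathcal R)\neq\emptyset$ for every frame $\mathcal R$.
\end{theorem}

\begin{proof}
The free elements and the units form two nonempty Zariski open subsets of $R$. They meet if $K$ is infinite, so assume that $K$ is finite.

Choose a free element $u$ that maximizes $\sum_M\dim_KuM$, where $M$ runs over the simple left $R$-modules. Suppose that $u$ is not invertible. Then $u$ is not bijective on some simple module $M$, which we regard as a vector space over its endomorphism ring. Decompose $1$ into orthogonal primitive idempotents of $A$, and refine their images to primitive idempotents of $R$. Do the same for $C$. We find primitive idempotents $f\in A$, $e\in C$ and $\varphi,\psi\in R$ such that
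\[
\varphi=\alpha(f)\varphi,\qquad\psi=\psi\gamma(e),\qquad\varphi M\not\subseteq uM,\qquad\psi(\ker u|_M)\ne0 .
\]
Both $\varphi$ and $\psi$ have rank one on $M$ and annihilate the other simple modules. Choose $z\in\varphi R\psi$ with $zM=\varphi M$.

By Lemma~\ref{WM}, the local algebra $fAf$ contains a field $F$ that maps onto its residue field. Put $\delta\coloneqq[F:K]$ and $u_\lambda\coloneqq u+\alpha(\lambda)z$ for $\lambda\in F$. The $\lambda$ with $\alpha(\lambda)\varphi M\subseteq uM$ form a proper $K$-subspace of $F$. For any other $\lambda$, the image of $\ker u|_M$ under $u_\lambda$ is the line $\alpha(\lambda)\varphi M$, and so
\[
u_\lambda M=uM\oplus\alpha(\lambda)\varphi M .
\]
On the other simple modules $u_\lambda$ acts as $u$. By maximality, $u_\lambda$ fails to be free for at least $|K|^\delta-|K|^{\delta-1}\ge2\cdot3^{\delta-1}>\delta$ values of $\lambda$.

Now put $B\coloneqq A\ot C^{\op}$ and $\eta\coloneqq f\ot e$. The $B$-module $R$ is free on $u$, so $z=b\cdot u$ with $b\in\eta B$. The element $u_\lambda$ is free if and only if $1+(\lambda\ot e)b$ is invertible in $B$, that is, if and only if $\eta+(\lambda\ot e)b\eta$ is invertible in $\eta B\eta$. Modulo a nilpotent ideal, $\eta B\eta$ is the tensor product of $F$ with the residue field of $eCe$. This is a product of at most $\delta$ field extensions of $F$. In each of them the equation $1+\lambda\bar b=0$ has at most one solution. Hence $u_\lambda$ fails to be free for at most $\delta$ values of $\lambda$, a contradiction.
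\end{proof}

\begin{remark}
The hypothesis on $K$ is necessary. Take $R=M_2(\mathbb F_2)$, with $A$ and $C$ both equal to the diagonal subalgebra. The only free element has all its entries equal to $1$, and it is singular.
\end{remark}

\subsection{Separable factors}

\begin{theorem}\label{separable}
Let $A$ and $C$ be separable. Let $R$ be a finite-dimensional algebra with radical $J$, and put $\gr R\coloneqq\bigoplus_{i\ge0}J^i/J^{i+1}$. Consider the pairs of algebra maps $\bar\alpha\colon A\to R/J$ and $\bar\gamma\colon C\to R/J$ for which $\gr R\cong A\ot C$ as a bimodule.
\begin{enumerate}
\item Up to conjugation of each map there are finitely many such pairs. Reduction modulo $J$ puts them in bijection with the frames $(R,\alpha,\gamma)$, again up to conjugation of each map.
\item The twisting maps $\chi$ with $A\ot_\chi C\cong R$ are the maps \eqref{formula} attached to these frames.
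\item If $|K|\ge3$, then $R$ is isomorphic to a twisted tensor product of $A$ with $C$ if and only if such a pair exists.
\end{enumerate}
\end{theorem}

\begin{proof}
Units of $R/J$ lift to $R$. So, by Lemma~\ref{WM}, reduction is a bijection on conjugacy classes of algebra maps from $A$, and likewise for $C$. The algebra $A\ot C^{\op}$ is semisimple. Hence $R\cong\gr R$ as a bimodule, and the actions on $\gr R$ factor through $R/J$. The conjugacy class of $\bar\alpha$ is determined by the class of $R/J$ as a module over the semisimple algebra $A\ot(R/J)^{\op}$, and similarly for $\bar\gamma$. This proves (1). Statements (2) and (3) follow from Proposition~\ref{frames} and Theorem~\ref{unit}.
\end{proof}

Write $R\cong\bigoplus_{s=1}^r(R\varepsilon_s)^{d_s}$, where the $\varepsilon_s$ are primitive idempotents and the $R\varepsilon_s$ are pairwise nonisomorphic. By the \emph{Cartan matrix} of $R$ we mean $H\coloneqq(\dim_K\varepsilon_sR\varepsilon_t)$.

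\begin{corollary}\label{numerical}
Let $A=\prod_{j=1}^nM_{p_j}(K)$ and $C=\prod_{i=1}^mM_{q_i}(K)$. The frames on $R$, up to conjugation of each map, correspond bijectively to the pairs of nonnegative integer matrices $X$ and $Y$, of sizes $n\times r$ and $m\times r$, such that
\begin{equation}\label{type}
X^{\T}p=Y^{\T}q=d\qquad\text{and}\qquad XHY^{\T}=pq^{\T}.
\end{equation}
If $|K|\ge3$, then $R$ is isomorphic to a twisted tensor product of $A$ with $C$ if and only if \eqref{type} has a solution.
\end{corollary}

\begin{proof}
Let $f_j$ and $e_i$ be primitive idempotents in the simple factors of $A$ and $C$. The algebra $R/J$ is a product of matrix algebras of sizes $d_s$ over division algebras. The conjugacy class of $\bar\alpha$ is determined by the ranks $X_{js}$ of $\bar\alpha(f_j)$ in these factors, and the only restriction on them is $X^{\T}p=d$. In the same way $\bar\gamma$ corresponds to $Y$. We have $\alpha(f_j)R\cong\bigoplus_s(\varepsilon_sR)^{X_{js}}$ and $R\gamma(e_i)\cong\bigoplus_t(R\varepsilon_t)^{Y_{it}}$. Therefore
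\[
\dim_K\alpha(f_j)R\gamma(e_i)=(XHY^{\T})_{ji}.
\]
This is the multiplicity in $R$ of the simple bimodule indexed by $(j,i)$. Its multiplicity in $A\ot C$ is $p_jq_i$.
\end{proof}

In the next two examples we assume that $|K|\ge3$.

\begin{example}
Let $A$ be central simple and let $C$ be simple. Then $A\ot C^{\op}$ is simple, so a bimodule is determined by its dimension. By Theorem~\ref{unit}, the twisted tensor products are all the algebras of dimension $\dim A\cdot\dim C$ that contain copies of $A$ and $C$. In particular, those of $M_p(K)$ with $M_q(K)$ are the algebras $M_{\operatorname{lcm}(p,q)}(\Lambda)$, where $\Lambda$ is any algebra of dimension $\gcd(p,q)^2$.
\end{example}

\begin{example}\label{every}
For every algebra $\Lambda$ of dimension $m$, the algebra $M_m(\Lambda)$ is a twisted tensor product of $M_m(K)$ with $K^m$. Indeed, if $d'$ is the multiplicity vector of $\Lambda$, then $d=md'$ and $d'^{\T}Hd'=m$. So \eqref{type} holds when all rows of $X$ and $Y$ equal $d'^{\T}$.
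\end{example}

\section{Twisting maps over commutative rings}

\subsection{Products of matrix algebras}
Let $A=\prod_jM_{p_j}(\Z)$ and $C=\prod_iM_{q_i}(\Z)$. Let $H$ be a nonnegative integer square matrix with positive diagonal. Denote by $\varepsilon_s$ the first basis vector of the summand $(s,s)$ of $\bigoplus_{s,t}k^{H_{st}}$. We let $\cA_H$ be the affine scheme whose $k$-points are the associative algebra structures $\Lambda$ on this module such that the $\varepsilon_s$ are orthogonal idempotents with sum $1$ and $\varepsilon_s\Lambda\varepsilon_t$ is the summand $(s,t)$.

For a positive integer vector $d$, let $\Lambda[d]$ be the algebra of block matrices whose block $(s,t)$ has size $d_s\times d_t$ and entries in $\varepsilon_s\Lambda\varepsilon_t$. It contains $\prod_sM_{d_s}(k)$.

A \emph{type} is a triple $\tau=(H,X,Y)$ that satisfies \eqref{type} for a positive vector $d$. There are finitely many types, because $d^{\T}Hd$ is the rank of $A\ot C$. The matrices $X$ and $Y$ determine block diagonal embeddings $\alpha_X$ and $\gamma_Y$ of $A$ and $C$ in $\prod_sM_{d_s}(\Z)$. Let $W_\tau$ be the scheme of pairs $(\Lambda,u)$, where $\Lambda$ is a point of $\cA_H$ and $u\in U(\Lambda[d],\alpha_X,\gamma_Y)$. It is open in the product of $\cA_H$ with an affine space.

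\begin{theorem}\label{atlas}
Each projection $W_\tau\to\cA_H$ is smooth and surjective, and so is the morphism
\[
\coprod_\tau W_\tau\longrightarrow\cT(A,C),\qquad(\Lambda,u)\longmapsto\chi_u .
\]
Consequently, every twisting map over a commutative ring is of the form \eqref{formula} locally in the \'etale topology. The singularity types of $\cT(A,C)$ are those of the schemes $\cA_H$ for which $H$ belongs to a type.
\end{theorem}

\begin{proof}
Let $K$ be algebraically closed. For $\Lambda\in\cA_H(K)$, the dimension count in Corollary~\ref{numerical} shows that $(\Lambda[d],\alpha_X,\gamma_Y)$ is a frame. So the projection, which is clearly smooth, is surjective by Theorem~\ref{unit}. Every finite-dimensional $K$-algebra has the form $\Lambda[d]$ with $\Lambda$ basic. So the second morphism is surjective by Corollary~\ref{numerical}.

To prove that it is smooth we use the infinitesimal lifting criterion. Let $k'$ be a local ring and let $k=k'/I$ with $I^2=0$. Let $(R',\alpha',\gamma')$ be a factorization over $k'$ whose reduction is $(\Lambda[d],\alpha_X,{}^u\gamma_Y)$. By Lemma~\ref{WM}, the inclusion of $\prod_sM_{d_s}(k)$ lifts to a map $\prod_sM_{d_s}(k')\to R'$. Let $\varepsilon'_s$ be the image of the first diagonal matrix unit of the $s$-th factor. The modules $\varepsilon'_sR'\varepsilon'_t$ are free, and the bases of their reductions lift to them. This gives a lift $\Lambda'\in\cA_H(k')$ of $\Lambda$ with $R'=\Lambda'[d]$.

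By Lemma~\ref{WM} again, we may change this identification by conjugation with an element of $1+IR'$ so that $\alpha'=\alpha_X$. If $u_1$ lifts $u$, the same lemma gives $h\in1+IR'$ with $\gamma'={}^{hu_1}\gamma_Y$. Then $(\Lambda',hu_1)$ is the required point of $W_\tau(k')$.
\end{proof}

\subsection{Commutative factors}\label{charts}
For $\cT_{n,m}$ there is a more precise description, by Zariski open sets.

Let $E$ be a reflexive relation on a finite set $V$. We write its elements as $st$, and we set $\In(t)\coloneqq\{s:st\in E\}$. Let $\cS_E\coloneqq\cA_H$, where $H$ is the $0,1$-matrix of $E$. A point of $\cS_E$ is an algebra with basis $(y_{st})_{st\in E}$, in which $y_{ss}=\varepsilon_s$ and $y_{st}y_{tv}=c_{stv}y_{sv}$. We put $c_{stv}=0$ unless $st,tv,sv\in E$. Then $\cS_E$ is the binomial scheme defined by
\begin{equation}\label{assoc}
c_{sst}=c_{stt}=1\quad(st\in E),\qquad c_{stt'}\,c_{st'v}=c_{tt'v}\,c_{stv}.
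\end{equation}
Let $\cS_E^\circ$ be the open subscheme on which $u\coloneqq\sum_{st\in E}y_{st}$ is invertible.

\begin{definition}
An \emph{$(n,m)$-pattern} is a reflexive relation $E$ on a finite set $V$, with maps $\rho\colon V\to[n]$ and $\sigma\colon V\to[m]$, such that $st\mapsto(\rho(s),\sigma(t))$ is a bijection $E\to[n]\times[m]$.
\end{definition}

Let $(f_j)$ and $(e_i)$ be the canonical bases of $k^n$ and $k^m$. Given a pattern and a point of $\cS_E^\circ$, put $\alpha(f_j)\coloneqq\sum_{\rho(s)=j}\varepsilon_s$ and $\gamma(e_i)\coloneqq\sum_{\sigma(t)=i}\varepsilon_t$. The elements $\alpha(f_j)u\gamma(e_i)$ are the $y_{st}$, so $u$ is free and $\chi_u$ is defined.

\begin{theorem}\label{zariski}
For each $(n,m)$-pattern, the resulting morphism $\cS_E^\circ\to\cT_{n,m}$ is an open immersion. The images of these morphisms cover $\cT_{n,m}$.
\end{theorem}

\begin{proof}
Let $R=k^n\ot_\chi k^m$. Put $x_{ji}\coloneqq f_je_i$, and $x_P\coloneqq\sum_{(j,i)\in P}x_{ji}$ for $P\subseteq[n]\times[m]$. If $w=\sum_jw_jx_{ji}$ lies in $e_iRe_i$, then $x_{ji}w=f_jw=w_jx_{ji}$. Hence $w\mapsto(w_j)$ identifies $e_iRe_i$ with a subalgebra $D$ of $k^n$, and $D$ is a direct summand of $k^n$ as a module.

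Suppose that $k$ is local. The reduction of $D$ to the residue field consists of the functions that are constant on the blocks of a partition of $[n]$. By Nakayama's lemma, evaluation at one point of each block is an algebra isomorphism from $D$ to a power of $k$. So $D$ has a basis of orthogonal idempotents, and these are the characteristic functions of the blocks. The same argument applies to $f_jRf_j$. We obtain partitions $\mathcal P$ and $\mathcal Q$ of $[n]\times[m]$, refining the rows and the columns respectively, such that
\begin{equation}\label{shape}
\bigoplus_jf_jRf_j=\bigoplus_{P\in\mathcal P}kx_P,\qquad\bigoplus_ie_iRe_i=\bigoplus_{Q\in\mathcal Q}kx_Q .
\end{equation}
These equalities are preserved by base change and spread from a local ring to a neighborhood. Thus they define open subschemes $\cT(\mathcal P,\mathcal Q)$ that partition $\cT_{n,m}$. On each of them $(x_P)$ and $(x_Q)$ are complete families of orthogonal idempotents, and
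\begin{equation}\label{meet}
x_Px_Q=x_{P\cap Q},\qquad x_PRx_Q=kx_Px_Q .
\end{equation}

Fix a pattern and identify $E$ with $[n]\times[m]$. Let $P_s$ be the set of pairs starting at $s$, and let $Q_t$ be the set of pairs ending at $t$. Put $\varphi_s\coloneqq x_{P_s}$ and $\psi_t\coloneqq x_{Q_t}$. Let $\cT_E$ be the open subscheme of $\cT(\{P_s\},\{Q_t\})$ on which $z\coloneqq\sum_s\varphi_s\psi_s$ is invertible.

On $\cT_E$ we have $\varphi_sz=z\psi_s$. Hence the elements $y_{st}\coloneqq\varphi_s\psi_tz^{-1}$, for $st\in E$, form a basis with $y_{st}\in\varphi_sR\varphi_t$, $y_{ss}=\varphi_s$ and $u=z^{-1}$. This is a point of $\cS_E^\circ$. Its twisting map is $\chi$, because $\psi_t=u\varphi_tu^{-1}$.

Conversely, start with a point of $\cS_E^\circ$. In the associated factorization the elements $x_{ji}$ are the $y_{st}u^{-1}$. So $\varphi_s=\varepsilon_s$, $\psi_t=u\varepsilon_tu^{-1}$ and $z=u^{-1}$. If $st\in E$ and either $\rho(s)=\rho(t)$ or $\sigma(s)=\sigma(t)$, then $s=t$ by the definition of a pattern. This gives \eqref{shape}, so $\chi_u$ lies in $\cT_E$. The two constructions are mutually inverse.

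It remains to show that the $\cT_E$ cover $\cT_{n,m}$, and for this we may take $k$ to be a field. The idempotents $x_P$ and $x_Q$ are primitive. By the Krull--Schmidt theorem we can index $\mathcal P=\{P_s\}$ and $\mathcal Q=\{Q_s\}$ by the same set $V$ so that $R\varphi_s\cong R\psi_s$. By \eqref{meet}, right multiplication by $\varphi_s\psi_s$ is such an isomorphism. So $P_s\cap Q_s\neq\emptyset$ and $z$ is invertible. Take $E\coloneqq\{st:P_s\cap Q_t\ne\emptyset\}$, let $\rho(s)$ be the row of $P_s$, and let $\sigma(t)$ be the column of $Q_t$. This is a pattern, and $\chi$ lies in $\cT_E$.
\end{proof}

\begin{remark}
Patterns are equivalent to the quivers of the standard twisting maps in \cite[Section~7]{AGGV}. The standard twisting map is the point of $\cS_E^\circ$ at which $c_{stv}=0$ whenever $s\ne t\ne v$. Thus there is one chart around each standard twisting map.
\end{remark}

\section{Singularities for commutative factors}

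\begin{theorem}\label{seven}
\leavevmode
\begin{enumerate}
\item Every singularity of $\cT_{n,m}$ is binomial.
\item Let $n\ge7$ and let $\mathcal X$ be a binomial scheme. There are $m$ and $e$ such that $\mathcal X\times\Gm^e$ is isomorphic to an open subscheme of $\cT_{n,m}$.
\item Let $n\le6$ and let $K$ be algebraically closed. Every irreducible component of $\cT_{n,m}\ot K$ is stable under $\Aut K$. Moreover, there is a binomial singularity over $K$ that does not occur on $\cT_{n,m}\ot K$ for any $m$.
\end{enumerate}
\end{theorem}

Part (1) follows from Theorem~\ref{zariski}. We prove the other two parts in turn.

\subsection{The case $n\ge7$}

\begin{lemma}\label{pad}
Let $E$ be a reflexive relation on $V$ with no oriented cycles other than loops. Suppose that there is a coloring $\rho\colon V\to[n]$ that is injective on every $\In(t)$. Then $\cS_E$ is an open subscheme of $\cT_{n,m}$, where $m=|V|$.
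\end{lemma}

\begin{proof}
Choose a bijection $\sigma\colon V\to[m]$. For each $t\in V$ and each $j\in[n]\setminus\rho(\In(t))$, add a vertex $s$, related only to itself, with $\rho(s)=j$ and $\sigma(s)=\sigma(t)$. This produces a pattern and does not change $\cS_E$. Since $u-1$ is nilpotent, $\cS_E^\circ=\cS_E$. Now apply Theorem~\ref{zariski}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}(2)]
Adjoin a variable for each divisor of each monomial in the equations of $\mathcal X$. We may then assume that $\mathcal X$ has coordinates $x_0,\dots,x_r$ and equations
\[
x_0=1,\qquad x_ix_j=x_l\quad((i,j,l)\in\Theta),\qquad x_i=0\quad(i\in\Xi),
\]
where $\Theta$ contains all the triples $(i,0,i)$ and $(0,i,i)$.

Let $\pi$ run over the two-element subsets $12$, $23$, $13$ of $[3]$, and put $B_\pi\coloneqq\{a_\nu:\nu\in\pi\}\cup\{b_1,b_2\}$. Define $V$, $E$ and $\rho$ by the following table.
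\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{vertex }t&\In(t)\setminus\{t\}&\rho(t)\\ \hline
a_1,a_2,a_3&\emptyset&1,2,3\\
b_1,b_2&\{a_1,a_2,a_3\}&4,5\\
h_i^\pi\ \ (0\le i\le r)&B_\pi&6\\
g_\theta\ \ (\theta\in\Theta)&\{a_1,a_2,a_3,b_1,b_2\}&7\\
v_\theta^\pi\ \ (\theta\in\Theta)&B_\pi\cup\{g_\theta,h_\theta^\pi\}&\text{the element of }[3]\setminus\pi\\
w_i\ \ (i\in\Xi)&\{a_1,b_1,h_i^{12}\}&7
\end{array}
\]
Here, for $\theta=(i,j,l)$, the symbols $h_\theta^{12}$, $h_\theta^{23}$, $h_\theta^{13}$ stand for $h_i^{12}$, $h_j^{23}$, $h_l^{13}$. Lemma~\ref{pad} applies, so it suffices to find $\mathcal X\times\Gm^e$ as an open subscheme of $\cS_E$.

For a vertex $t$ of the form $g_\theta$ or $h_i^\pi$, let $M^t\coloneqq(c_{abt})$. Its rows are indexed by the $a_\nu\in\In(t)$, in increasing order, and its columns by $b_1,b_2$. The only nontrivial equations in \eqref{assoc} are
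\begin{equation}\label{gadget}
M^t_{ab}\,c_{atv}=c_{btv}\,c_{abv},
\end{equation}
where $v$ is some $v_\theta^\pi$ or $w_i$, the vertices $a$ and $t$ lie in $\In(v)$, and $b\in\{b_1,b_2\}$. For a $2\times2$ matrix $M$ with invertible diagonal entries put
\[
\kappa(M)\coloneqq\frac{M_{12}M_{21}}{M_{11}M_{22}} .
\]

For $h=h_i^\pi$, invert the entries $11$, $21$ and $22$ of $M^h$. We may then use $\kappa(M^h)$ as a coordinate in place of the remaining entry. Call it $\xi_i$, $\eta_i$ or $\zeta_i$, according as $\pi$ is $12$, $23$ or $13$.

For $g=g_\theta$, invert the entries $11$, $21$, $22$ and $32$ of $M^g$. Let $M^g_\pi$ be the submatrix with rows in $\pi$. Each $M^g_\pi$ has invertible diagonal entries. We may use $\kappa(M^g_{12})$ and $\kappa(M^g_{23})$ as coordinates in place of the two remaining entries, and
\begin{equation}\label{product}
\kappa(M^g_{13})=\kappa(M^g_{12})\,\kappa(M^g_{23}).
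\end{equation}

Next let $v=v_\theta^\pi$, $g=g_\theta$, $h=h_\theta^\pi$ and $L\coloneqq(c_{abv})$. Invert $c_{shv}$ for all $s\in B_\pi$. The equations \eqref{gadget} with $t=h$ then determine $L$, by rescaling the rows and columns of $M^h$. So $L_{11},L_{21},L_{22}$ are invertible and $\kappa(L)=\kappa(M^h)$. With $M\coloneqq M^g_\pi$, the equations with $t=g$ read
\[
\varphi_\mu M_{\mu\nu}=L_{\mu\nu}\psi_\nu\qquad(\mu,\nu\in\{1,2\}),
\]
where the $\varphi_\mu$ are the $c_{agv}$ and the $\psi_\nu$ are the $c_{bgv}$. Invert $\psi_2$. Three of these equations give
\[
\varphi_2=\frac{L_{22}\psi_2}{M_{22}},\qquad\psi_1=\frac{\varphi_2M_{21}}{L_{21}},\qquad\varphi_1=\frac{L_{11}\psi_1}{M_{11}},
\]
and the fourth becomes $\kappa(M)=\kappa(L)$. Thus $v$ contributes a factor $\Gm^5$ and the single equation $\kappa(M^g_\pi)=\kappa(M^h)$.

Finally let $v=w_i$ and $h=h_i^{12}$, and invert $c_{a_1hv}$ and $c_{b_1hv}$. Equation \eqref{gadget} with $b=b_1$ determines $c_{a_1b_1v}$. Since $b_2\notin\In(v)$, the equation with $b=b_2$ says that $\xi_i=0$.

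By \eqref{product}, the open subscheme we have defined is the product of a torus with the scheme
\[
\xi_i\eta_j=\zeta_l\quad((i,j,l)\in\Theta),\qquad\xi_i=0\quad(i\in\Xi).
\]
Invert also $\xi_0$ and $\eta_0$, and put $x_i\coloneqq\xi_i/\xi_0$. The triples $(i,0,i)$ and $(0,i,i)$ give $\zeta_i=\xi_0\eta_0x_i$ and $\eta_i=\eta_0x_i$. The remaining equations are those of $\mathcal X$.
\end{proof}

\subsection{The case $n\le6$}
Let $K$ be algebraically closed. The \emph{support} of a point of $\cS_E(K)$ is the set of triples $(s,t,v)$ with $c_{stv}\ne0$. It determines which products of basis elements vanish. If $\Delta$ is the support of some point, the points with support $\Delta$ form the algebraic group $D=\operatorname{Hom}(G,K^\times)$. Here $G$ is the abelian group with generators $[stv]$, for $(s,t,v)\in\Delta$, subject to $[sst]=[stt]=0$ and
\begin{equation}\label{relation}
[stv]-[st'v]=[stt']-[tt'v]\qquad\text{whenever }y_{st}y_{tt'}y_{t'v}\ne0 .
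\end{equation}

\begin{lemma}\label{six}
If $|\In(t)|\le6$ for all $t$, then every connected component of $D$ contains a point whose coordinates lie in $\{0,1,-1\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to basic algebras.} Let $\Lambda$ be a point of $D$. Call $s$ and $t$ equivalent if $c_{sts}\ne0$, that is, if $\Lambda\varepsilon_s\cong\Lambda\varepsilon_t$. Choose a representative $\bar s$ of each class, and let $\Lambda'$ and $D'$ be the algebra and the group obtained by restricting to the representatives. Then $\Lambda\cong\Lambda'[d]$, where $d$ lists the sizes of the classes and the $\varepsilon_s$ correspond to the diagonal matrix units. So, after rescaling the $y_{st}$ with $s\ne t$, we have $c_{stv}=c_{\bar s\bar t\bar v}$.

Rescaling is the action of a torus, and hence it preserves the components of $D$. Therefore every component meets the image of the homomorphism $D'\to D$ given by $c'\mapsto(c'_{\bar s\bar t\bar v})$, and it suffices to treat $D'$. From now on we assume that $c_{sts}=0$ for $s\ne t$. We shall show that $G\cong\Z^a\times(\Z/2)^b$ for some $a$ and $b$, which implies the lemma.

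\smallskip
\emph{Step 2: a presentation of $G$.} In a nonzero product $y_{s_0s_1}\cdots y_{s_{l-1}s_l}$ with $s_{i-1}\neq s_i$ for all $i$, all the vertices are now distinct. For $sv\in E$ with $s\ne v$, put
\[
I(s,v)\coloneqq\{t\notin\{s,v\}:c_{stv}\ne0\}.
\]
For distinct $t,t'\in I(s,v)$ write $t<t'$ if $y_{st}y_{tt'}y_{t'v}\ne0$. By associativity this is a partial order, and $I(s,t)$ and $I(t,v)$ are the subposets of elements below and above $t$. Since $I(s,v)\cup\{s,v\}\subseteq\In(v)$, we have $|I(s,v)|\le4$.

We build $G$ by taking the pairs $sv$ in order of increasing $|I(s,v)|$. The step for $sv$ adjoins the generators $[stv]$, for $t\in I(s,v)$, and the relations
\[
[stv]-[st'v]=\omega(t,t')\coloneqq[stt']-[tt'v]\qquad(t<t').
\]
The values of $\omega$ involve only pairs with smaller posets. For $t<t'<t''$, the relations \eqref{relation} for $(s,t,t',t'')$ and $(t,t',t'',v)$ have already been imposed, and they give
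\[
\omega(t,t')+\omega(t',t'')-\omega(t,t'')=[tt't'']-[tt't'']=0 .
\]
So $\omega$ is a $1$-cocycle on the order complex of $I(s,v)$. If every component of this complex is simply connected, the step freely adjoins one generator $[stv]$ for each component.

Otherwise the comparability graph of $I(s,v)$ has an induced cycle of length at least four. Then $I(s,v)$ is the \emph{crown}: it has four elements $a,a',b,b'$, and its only relations are $a,a'<b,b'$. In this case $\In(v)=\{s,a,a',b,b',v\}$, so $s$ is determined by $v$. The step adjoins one free generator and imposes one relation $r_v=0$, where
\[
r_v\coloneqq\omega(a,b)-\omega(a',b)+\omega(a',b')-\omega(a,b').
\]
We may take the crowns last. It follows that $G=F/\langle r_v\rangle$ with $F$ free abelian.

Call a pair $st$ a \emph{diamond} if $I(s,t)$ consists of two incomparable elements $z,z'$, and put $\delta_{st}\coloneqq[szt]-[sz't]$. Both terms belong to our basis of $F$, so the $\delta_{st}$ are part of a basis of $F$. Expanding $r_v$ gives
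\[
r_v=\pm\delta_{av}\pm\delta_{a'v}\pm\delta_{sb}\pm\delta_{sb'} .
\]
These four diamonds are distinct. We call the first two the \emph{upper} diamonds of $v$ and the other two its \emph{lower} diamonds. A diamond is an upper diamond of at most one vertex, namely its endpoint.

\smallskip
\emph{Step 3: torsion.} Let $x\in F$ have finite order in $G$. Write $x=\sum_v\mu_vr_v$ with $\mu_v\in\mathbb Q$, and put $W\coloneqq\{v:\mu_v\notin\Z\}$. The coefficients of the diamonds in $x$ are integers. Hence each of the $2|W|$ distinct upper diamonds of the vertices in $W$ is also a lower diamond of some vertex in $W$. There are only $2|W|$ occurrences of lower diamonds. So every diamond that occurs in some $r_v$ with $v\in W$ occurs in exactly two of them.

Regard these diamonds as the edges of a graph on $W$, and let $W'$ be a connected component. Choose signs $\epsilon_v$ so that the edges of a spanning tree cancel in $r\coloneqq\sum_{v\in W'}\epsilon_vr_v$. Integrality along the tree gives $\mu_v\equiv\epsilon_v\mu\pmod\Z$ for some $\mu\in\mathbb Q$ and all $v\in W'$. The coefficients of $r$ lie in $\{0,2,-2\}$. If $r\ne0$, integrality at a nonzero coefficient gives $2\mu\in\Z$. So $2\mu r\in\langle r_v\rangle$ whether or not $r=0$. Summing over the components, we obtain $2x\in\langle r_v\rangle$.
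\end{proof}

For $\lambda\in K\setminus\{0,1\}$, let $B_\lambda$ be the commutative algebra with basis $1$, $\xi_1,\dots,\xi_5$, $\eta_1,\dots,\eta_5$, $z$, $z'$, in which
\[
(\xi_\mu\eta_\nu)=\begin{pmatrix}z&z'\\z&z\end{pmatrix}\oplus\begin{pmatrix}z&\lambda z'\\z&z\end{pmatrix}\oplus(z')
\]
and all other products of two basis elements different from $1$ are zero. It is a local algebra, graded with the $\xi_\mu$ and $\eta_\nu$ in degree one.

\begin{lemma}\label{moduli}
Given $\lambda$, there are at most six values $\lambda'$ for which $\Spec B_{\lambda'}$ has the singularity type of $\Spec B_\lambda$.
\end{lemma}

\begin{proof}
At a closed point of a scheme that is smooth over $B_\lambda$, the associated graded ring of the local ring is a polynomial ring over $B_\lambda$. Its nilpotent elements of degree one form the span of the $\xi_\mu$ and $\eta_\nu$, and their products span $Kz\oplus Kz'$. So the singularity type determines the pencil of bilinear forms given by these products, up to linear equivalence. The determinant of the displayed matrix is $z^2z'(z-z')(z-\lambda z')$. Hence the degenerate members of the pencil are the points $0,\infty,1,\lambda$ of a projective line. Their cross-ratio takes at most six values under reordering.
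\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}(3)]
In an $(n,m)$-pattern we have $|\In(t)|\le n\le6$. By Theorem~\ref{zariski}, every irreducible component of $\cT_{n,m}(K)$ is the closure of $D_1\cap\cS_E^\circ(K)$, for some pattern and some connected component $D_1$ of one of the groups $D$. The group $\Aut K$ preserves $D$ and $\cS_E^\circ(K)$, and by Lemma~\ref{six} it fixes a point of $D_1$. This proves the first assertion.

Choose a root of unity $\lambda\in K$ with more than six conjugates over the prime field. For instance, take a primitive eleventh root in characteristic $0$, and an element of $\mathbb F_{p^7}\setminus\mathbb F_p$ in characteristic $p$. Its order $\ell$ is invertible in $K$. If we treat $\lambda$ as a variable, the multiplication table of $B_\lambda$ and the equation $\lambda^\ell=1$ define a binomial scheme. Its base change to $K$ has $\Spec B_\lambda$ as a connected component. So $\Spec B_\lambda$ is a binomial singularity.

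Let $\Omega\subseteq\cT_{n,m}(K)$ be the set of points with this singularity type, and suppose that $\Omega\ne\emptyset$. It is open, because smooth morphisms are open and $\Spec B_\lambda$ has a single point. Let $\phi\in\Aut K$. An irreducible component that meets $\Omega$ is stable under $\phi$, so it also meets $\phi(\Omega)$. Hence $\Omega\cap\phi(\Omega)\ne\emptyset$. The points of $\phi(\Omega)$ have the type of $\Spec B_{\phi(\lambda)}$. Thus all conjugates of $\lambda$ give the same singularity type, contrary to Lemma~\ref{moduli}.
\end{proof}

\section{Singularities for noncommutative factors}

\begin{theorem}\label{murphy}
Let $A=\prod_jM_{p_j}(\Z)$ have rank $N\ge2$. Every singularity type of finite type over $\Z$ occurs on $\cT(A,C)$ for some $C=\prod_iM_{q_i}(\Z)$.
\end{theorem}

\begin{proof}
We first realize the singularity on $\cA_H$ for an upper unitriangular matrix $H$. By Theorem~\ref{mnev} it occurs on an incidence scheme. Index $H$ by two symbols $a,b$, then by the points $P$, and then by the lines $L$. Take as its nonzero off-diagonal entries
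\[
H_{ab}=3,\qquad H_{aP}=2,\qquad H_{bP}=H_{aL}=H_{bL}=1,
\]
together with $H_{PL}=1$ for each prescribed incidence. A $k$-point of $\cA_H$ consists of linear maps $\pi_P\colon k^3\to k^2$ and $\pi_L\colon k^3\to k$ and, for each incidence, a scalar $\beta_{PL}$ and a linear map $\psi_{PL}\colon k^2\to k$. Associativity says that $\psi_{PL}\pi_P=\beta_{PL}\pi_L$.

Restrict to the open subscheme where the $\pi_P$ and $\pi_L$ are surjective and the $\beta_{PL}$ are invertible. There $\psi_{PL}$ is unique, and it exists exactly when $\ker\pi_P\subseteq\ker\pi_L$. So this open subscheme is a principal bundle over the incidence scheme, under a product of copies of $\mathrm{GL}_2$ and $\Gm$. Hence the singularity occurs on $\cA_H$.

We now enlarge $H$ so that it belongs to a type. Define recursively $\delta_t\coloneqq\sum_{s<t}\delta_sH_{st}$ if this sum is nonzero, and $\delta_t\coloneqq1$ otherwise. Then $(\delta^{\T}H)_t=\nu_t\delta_t$ with $\nu_t\in\{1,2\}$. Attach to each $t$ a set of $N-\nu_t$ new indices $s$, and put $\delta_s\coloneqq\delta_t$ for them. Let $H'$ be the direct sum of $H$ and the identity matrix on the new indices, so that $\cA_{H'}=\cA_H$.

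For each old index $t$ put $q_t\coloneqq N\delta_t$. Let $Y_{ts}\coloneqq1$ if $s=t$ or $s$ is attached to $t$, and $Y_{ts}\coloneqq0$ otherwise. Put $X\coloneqq p\,\delta^{\T}$. Since $p^{\T}p=N$ and $\delta^{\T}H'Y^{\T}=q^{\T}$, we have
\[
X^{\T}p=Y^{\T}q=N\delta\qquad\text{and}\qquad XH'Y^{\T}=pq^{\T}.
\]
So $(H',X,Y)$ is a type for $A$ and $C=\prod_tM_{q_t}(\Z)$, and Theorem~\ref{atlas} finishes the proof.
\end{proof}

\begin{remark}
Let $K$ be algebraically closed of characteristic $p>0$. Every twisting map of $K^m$ with $K^n$ lifts to the Witt vectors of $K$: in Theorem~\ref{zariski}, replace each $c_{stv}$ by its Teichm\"uller representative. On the other hand, apply Theorem~\ref{murphy} to the singularity $\Spec\mathbb F_p$. It gives a twisting map of a semisimple $K$-algebra with $K^2$ that does not lift even modulo $p^2$.
\end{remark}

\end{document}
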